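\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{construction}{\bf Construction}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\Res}{\operatornamewithlimits{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{\mathrm d}

\begin{document}

\title[Restricted linear forms in $1$, $\zeta(2)$ and $\zeta(3)$]
{Sharper lower bounds for restricted linear forms in $1$, $\zeta(2)$ and $\zeta(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dauguet and Zudilin proved a lower bound, with exponent $6.7707\dots$, for linear forms in $1$, $\zeta(2)$ and $\zeta(3)$ whose rational coefficients have prescribed denominators and size exponent $\tau=0.8996\dots$\,. We reduce the exponent to $5.7$; it cannot be less than $4.2$. We also improve both constants at once, and give an explicit bound for every $\tau<1$. The proof uses Hankel determinants of Barnes integrals, in a range where the linear form is too large to be treated as an error term.
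\end{abstract}

\maketitle

\section{Introduction}

The number $\zeta(2)=\pi^2/6$ is transcendental, and $\zeta(3)$ is irrational by Ap\'ery's theorem \cite{Ap}. Linear forms involving both numbers are harder to control. Write $D_m=\operatorname{lcm}(1,\dots,m)$. In 2014, Dauguet and Zudilin \cite{DZ} studied the nonzero triples $(a_0,a_1,a_2)\in\Q^3$ with
\begin{equation}\label{lattice}
D_m^2D_{2m}a_0\in\Z,\qquad D_ma_1\in\Z,\qquad \frac{D_{2m}}{D_m}\,a_2\in\Z .
\end{equation}
They proved that, for $\varepsilon,\eta>0$ and large $m$, the bounds $|a_i|\le e^{-(\tau_0+\varepsilon)m}$ force $|a_0+a_1\zeta(2)+a_2\zeta(3)|>e^{-(s_0+\eta)m}$, where
$$
\tau_0=0.899668635\dots\qquad\text{and}\qquad s_0=6.770732145\dots\,.
$$

In 2026, Fauzan \cite{Fa} established the irrationality of $\zeta(5)$ by means of Hankel determinants, a tool considered earlier by Zudilin \cite{Zu17} and, in a more general form, by Brown \cite{Br}. With this method Tang \cite{Ta} proved that $1,\zeta(2),\zeta(3)$ are linearly independent over $\Q$, and Lai \cite{Lai} did the same for $1,\zeta(3),\zeta(4)$; see \cite{LB} for another proof of Lai's theorem. Linear independence says that the forms above do not vanish, but it does not say how small they can be. To our knowledge, the constants $\tau_0$ and $s_0$ have not been improved. Our result is the following.

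\begin{theorem}\label{main}
Let $(\tau,s)$ be one of the pairs
$$
(0.899,\ 5.7),\qquad (0.6,\ 6.65),\qquad (0.38,\ 8.53),
$$
or let $\tau\le0.38$ and $s=28-27\tau$. Let $m$ be sufficiently large in terms of $\tau$, and suppose that $(a_0,a_1,a_2)\in\Q^3\setminus\{\mathbf0\}$ satisfies
\begin{enumerate}
\item[(i)] the inclusions \eqref{lattice}; and
\item[(ii)] $|a_1|,|a_2|\le e^{-\tau m}$.
\end{enumerate}
Then $|a_0+a_1\zeta(2)+a_2\zeta(3)|>e^{-sm}$.
\end{theorem}

Each of the first two pairs improves on both $\tau_0$ and $s_0$. In terms of the distance to the nearest integer, the first pair gives
$$
\bigl\|A_1D_mD_{2m}\zeta(2)+A_2D_m^3\zeta(3)\bigr\|>e^{-1.71m}
$$
for large $m$ and all integers $|A_1|,|A_2|\le e^{m/10}$, not both zero. The theorem of \cite{DZ} gives $e^{-2.78m}$ here, and the box principle shows that no exponent below $0.2$ is possible. The second pair allows $|A_1|,|A_2|\le e^{0.39m}$ and still gives $e^{-2.66m}$. The theorem does not reach the expected optimal value $s=6-2\tau$.

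\medskip
We attach to the triple $(a_0,a_1,a_2)$ a Hankel determinant with rational entries. Its overall design and its $p$-adic analysis by residue classes come from \cite{Fa,Lai}. The underlying rational function has staggered blocks of zeros, as in \cite{DZ,Zu14}. The nonvanishing argument follows the use of a difference equation in \cite[\S5]{FLSZ}. We know Tang's work only through the account in \cite{Lai}, and we claim no novelty for linear independence itself.

Two features produce the new constants. First, the divisibilities in \eqref{lattice} make the determinant highly divisible by the primes up to $m$. Second, we do not ask the linear form to be negligible. It enters the determinant through point masses at the poles of the rational function, and we let about a third of the integration variables sit at those poles. Each pole carries at most one variable, so we meet a constrained equilibrium problem of the kind introduced by Rakhmanov \cite{Ra}. We bound its energy with explicit trial measures. For one and the same determinant, this lowers the exponent at $\tau=0.899$ from about $8$ to $5.7$.

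\medskip
In \S\,\ref{HD} we construct and estimate the determinants for general parameters. In \S\,\ref{spec} we choose the parameters and prove Theorem~\ref{main}. In \S\,\ref{expo} we express the result through the diophantine exponent of \cite{DZ} and draw two consequences.

\section{Hankel determinants}\label{HD}

Throughout this section $c_0,c_1,c_2$ are integers with
\begin{equation}\label{div}
D_mD_{2m}\mid c_1,\qquad D_m^3\mid c_2,\qquad (c_1,c_2)\ne(0,0),
\end{equation}
and $\delta=c_0+c_1\zeta(2)+c_2\zeta(3)$. No error term depends on the $c_i$. We write $x_+=\max\{x,0\}$, and $\gamma$ is Euler's constant.

\subsection{A linear functional}

For a rational function $F$ whose poles are simple and lie at positive integers, put
\begin{equation}\label{defL}
\cL(F)=\frac1{2\pi i}\int_{-1/2-i\infty}^{-1/2+i\infty}
\Bigl(\frac{c_1\pi^2}{\sin^2\pi t}+\frac{c_2\pi^3\cos\pi t}{\sin^3\pi t}\Bigr)F(t)\,\d t
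+\delta\sum_{k\ge1}\Res_{t=k}F .
\end{equation}
Let $\cB$ be the functional on polynomials that sends $t^j$ to the Bernoulli number $B_j$. It is characterised by $\cB(P(t+1)-P(t))=P'(0)$, and it satisfies
\begin{equation}\label{raabe}
\cB\Bigl(\binom tl\Bigr)=\frac{(-1)^l}{l+1},\qquad
\cB(P)=\frac1p\sum_{u=0}^{p-1}\cB\bigl(P(u+pt)\bigr).
\end{equation}
By the von Staudt--Clausen theorem, $\ord B_j\ge-1$, and for an odd prime $p$ equality requires $j$ to be a positive multiple of $p-1$.

\begin{lemma}\label{values}
For an integer $k\ge1$ and a polynomial $P$,
$$
\cL\Bigl(\frac1{t-k}\Bigr)=g_k:=c_0+\sum_{l=1}^k\Bigl(\frac{c_1}{l^2}+\frac{c_2}{l^3}\Bigr),
\qquad
\cL(P)=c_1\cB(P)+\frac{c_2}2\,\cB(P').
$$
\end{lemma}

\begin{proof}
For $F=1/(t-k)$, moving the line to the left shows that the integral equals $-\sum_{l>k}(c_1l^{-2}+c_2l^{-3})$. Moving it by $1$ to the right shows that integration against $\pi^2/\sin^2\pi t$ has the property characterising $\cB$. The second kernel is $-\frac12$ times the derivative of the first, so we may integrate by parts.
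\end{proof}

We also put $g_0=c_0$.

\begin{lemma}\label{entry}
Let $p$ be an odd prime and $F(t)=\prod_{a\in\Z}(t-a)^{m_a}$ a finite product. Assume that $m_a\ge-1$, that all poles lie in $(0,p^2)$, and that $\deg F<p(p-2)$. Put $\mu=\min_u\sum_{a\equiv u\ (p)}m_a$. Then $\ord\cL(F)\ge\mu+1$ if $p\le m$, and $\ord\cL(F)\ge\mu-2$ in all cases.
\end{lemma}

\begin{proof}
Write $F=\Pi+\sum_kC_k/(t-k)$ with $\Pi\in\Z[t]$. The product formula for $C_k$ gives $\ord C_k\ge\mu+1$. Substitute $t=u+pX$. The Gauss valuation in $X$ of $F$, and of each $C_k/(t-k)$, is at least $\mu$. Hence all coefficients of $\Pi(u+pX)$ have order at least $\mu$.

The coefficient of $X^j$ is also divisible by $p^j$, and $\mu\le(\deg F)/p<p-2$. So its order is at least $\mu+1$ when $j\ge p-1$, which absorbs the denominators of the Bernoulli numbers. Now \eqref{raabe} gives $\ord\cB(\Pi)\ge\mu-1$ and $\ord\cB(\Pi')\ge\mu-2$. Finally, $\ord g_k\ge-3$ for $k<p^2$. If $p\le m$, then $p^2\mid c_1$, $p^3\mid c_2$ and $\ord g_k\ge0$. Apply Lemma~\ref{values}.
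\end{proof}

\subsection{Construction of the determinants}

Our parameters are positive numbers $h$ and $M$ and a step function
$$
E=\mathbf1_{I_1}+\mathbf1_{I_2}+\mathbf1_{I_3}-\mathbf1_{[\alpha,\beta)},\qquad 0<\alpha<\beta .
$$
Here the $I_j$ are bounded intervals in $(-\infty,\alpha)$, closed on the left and open on the right, and all endpoints belong to $\frac12\Z$. Put
$$
d=\int E(x)\,\d x,\qquad Q=h^2+dh,\qquad n=2\lfloor m/(2M)\rfloor,
$$
so that $Mn\le m<Mn+2M$. Define
$$
R(t)=\prod_{k\in\Z}(t-k)^{E(k/n)},\qquad
\Delta_N=\det\bigl(\cL(t^{i+j}R)\bigr)_{0\le i,j<N},\qquad\Delta_0=1 .
$$
By Lemma~\ref{values}, the numbers $\Delta_N$ are rational.

\begin{proposition}\label{nonzero}
Among any seven consecutive $\Delta_N$, at least one is nonzero.
\end{proposition}

\begin{proof}
Write $R=R_1/R_2$ with coprime monic polynomials of degrees $Z$ and $K$. Suppose that $\Delta_k\ne0$. Then there is a monic $T$ of degree $k$ with $\cL(t^iTR)=0$ for $i<k$. Let $l\ge0$ be such that this vanishing holds for all $i<k+l$. We claim that $l\le6$.

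Put $g(z)=c_1z^{-2}+c_2z^{-3}$ and $f(z)=\sum_{j\ge0}\cL(t^j)z^{-j-1}$, a formal series. Lemma~\ref{values} gives $f(z-1)-f(z)=g(z)$. Let $P=TR_1$, and let $S_0$ be a polynomial with $S_0(a)=-g_aP(a)$ at each root $a$ of $R_2$. Then $\cL(t^iTR)$ is the coefficient of $z^{-1}$ in $z^i(Pf-S_0)/R_2$. After adding a multiple of $R_2$ to $S_0$, we therefore get a polynomial $S$ with the same values at the roots of $R_2$ and with $Pf-S=O(z^{K-k-l-1})$. Consider the polynomial
$$
Y(z)=z^3\bigl(S(z-1)P(z)-S(z)P(z-1)-g(z)P(z)P(z-1)\bigr).
$$
Replacing $g(z)$ by $f(z-1)-f(z)$ shows that $\deg Y\le K+Z-l+2$. Since $g_a-g_{a-1}=g(a)$, the polynomial $Y$ vanishes at the $K-1$ integers $a$ for which $a$ and $a-1$ are roots of $R_2$. It is also divisible by $\gcd(R_1(z),R_1(z-1))$, of degree at least $Z-3$. If $l>6$, it follows that $Y=0$. Then $g(z)=r(z-1)-r(z)$ with $r=S/P$. But in such a difference the coefficients of $(z-a)^{-j}$, summed over $a\in\Z$, give zero for each $j\ge1$. This contradicts $(c_1,c_2)\ne(0,0)$ and proves the claim.

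Take $l$ maximal. In the basis $1,\dots,t^{k-1},T,tT,\dots,t^lT$, the matrix defining $\Delta_{k+l+1}$ splits into two diagonal blocks. The first has determinant $\Delta_k$. The second is anti-triangular with nonzero anti-diagonal. Hence $\Delta_{k+l+1}\ne0$, and the result follows by induction from $\Delta_0=1$.
\end{proof}

From now on we fix $N$ with $hn\le N<hn+7$ and $\Delta:=\Delta_N\ne0$.

\subsection{Arithmetic of the determinants}

For $q>0$ and $0\le y<q$, let
$$
E_q(y)=\sum_{j\in\Z}E(y+jq),\qquad k_q(y)=\#\{j\ge1:\alpha\le y+jq<\beta\}.
$$
Define
\begin{align*}
G_\theta(q)&=\theta h-\int_0^q\sum_{i\ge0}\bigl(\theta-1-E_q(y)-2i\bigr)_+\d y,
\qquad G(q)=\max_{\theta\in\mathbb R}G_\theta(q),\\
S_\kappa(q)&=\int_0^q\sum_{0\le i<k_q(y)}\bigl(\kappa-E_q(y)-2i\bigr)_+\d y\qquad(\kappa=1,2),\\
V(q)&=\int_0^q\bigl(E_q(y)-d/q\bigr)^2\d y .
\end{align*}
Put $B(q)=(2h+d-2q)_+$ for $q\le2M$ and $B(q)=(2h+d-q)_+$ for $q>2M$.

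Let $E$ have the jump $\epsilon_i$ at the point $\xi_i$. Writing $E_q$ as a combination of sawtooth functions gives
$$
V(q)=-q\sum_{i<j}\epsilon_i\epsilon_j\{|\xi_i-\xi_j|/q\}\bigl(1-\{|\xi_i-\xi_j|/q\}\bigr).
$$
In particular $V(q)=O(q)$. Integrals of $V$ have a closed form: with $X=x/q_0$ and $k=\lfloor X\rfloor$,
\begin{equation}\label{J}
\begin{split}
J(x,q_0)&:=\int_0^{q_0}q\{x/q\}(1-\{x/q\})\,\d q\\
&=x^2\Bigl(\gamma+\log X-\sum_{j=1}^k\frac1j+\frac{2k+1}X-\frac{k(k+1)}{2X^2}-\frac32\Bigr).
\end{split}
\end{equation}

\begin{proposition}\label{arith}
Let $q_0>0$ and $q_1=\max\{q_0,M\}$. Then
$\log|\Delta|\ge Qn^2\log n-\cA n^2-o(n^2)$, where
\begin{align*}
\cA={}&-Q(\log q_0-\gamma)+\frac14\int_0^{q_0}V(q)\,\d q+3h(q_0-M)_+-\int_{q_0}^{q_1}G(q)\,\d q\\
&+\int_{q_1}^\infty\min\{S_2(q)+B(q),\,S_1(q)+h\}\,\d q .
\end{align*}
\end{proposition}

\begin{proof}
Let $C$ be a large integer constant. For a prime $p$, put $q=p/n$. For $0\le u<p$, the sum of the orders of $R$ at the integers congruent to $u$ is $E(u;p):=E_q(u/n)$. The functions $E_q$ and $k_q$ are constant on each interval $[u/n,(u+1)/n)$, so sums over $u$ are $n$ times integrals over $y$.

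\smallskip
\emph{Primes $p\le C\sqrt n$.} Let $K=(\beta-\alpha)n$ and $\tilde R=R\cdot K!/\prod_j(|I_j|n)!$. Then
$$
\binom ti\binom tj\tilde R(t)=P(t)\sum_k\frac{C_k}{t-k},
$$
with integers $C_k$ and an integer-valued polynomial $P$ of degree less than $Cn$. Expanding in the basis $\binom{t-k}l$ shows that $D_{Cn}(P(t)-P(k))/(t-k)$ is integer-valued. Likewise, the derivative of an integer-valued polynomial of degree less than $Cn$ becomes integer-valued after multiplication by $D_{Cn}$. By Lemma~\ref{values} and \eqref{raabe}, $2D_{Cn}^3\cL(\binom ti\binom tj\tilde R)\in\Z$. The determinant of the numbers $\cL(\binom ti\binom tj\tilde R)$ is $\Delta(\tilde R/R)^N/\prod_{i<N}i!^2$. Legendre's formula now gives
\begin{equation}\label{small}
\ord\Delta\ge\frac{Qn^2}{p-1}-O\Bigl(\frac{n\log n}{\log p}\Bigr).
\end{equation}

\smallskip
\emph{Primes $p>C\sqrt n$.} Put $P_0=1$ and $P_{i+1}=(t-u_i)P_i$, where $u_i\in\{0,\dots,p-1\}$ minimises
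$$
1+E(u;p)+2\,\#\{l<i:u_l=u\}.
$$
Call the minimum $\lambda_i$. Lemma~\ref{entry} gives $\ord\cL(P_iP_jR)\ge(\lambda_i+\lambda_j)/2$ if $p\le m$, and the same bound minus $3$ otherwise. The $\lambda_i$ are distinct members of the family $1+E(u;p)+2l$, indexed by $u$ and $l\ge0$. Hence $\sum_{i<N}\lambda_i\ge nG_\theta(q)-O(|\theta|)$ for every $\theta$. As the $P_i$ are monic, we obtain
\begin{equation}\label{medium}
\ord\Delta\ge nG(q)-3hn\cdot\mathbf1_{p>m}-O(1+1/q).
\end{equation}
For real $x$ we have $\sum_{i\ge0}(x-1-2i)_+=\max_{l\in\Z_{\ge0}}l(x-l)\le x^2/4$. The choice $\theta=(2h+d)/q$ therefore yields
\begin{equation}\label{variance}
G(q)\ge Q/q-V(q)/4 .
\end{equation}

\smallskip
\emph{Primes $p>m$.} For $P\in\Z[t]$, let $[PR]$ be the polynomial part of $PR$. Then
$$
\cL(PR)=\cL([PR])+\sum_{u=0}^{p-1}g_u\sum_{k\equiv u}\Res_{t=k}PR+\sum_{u=0}^{p-1}\cL_u(P),
$$
where $\cL_u(P)=\sum_{k\equiv u,\,k\ge p}(g_k-g_u)\Res_{t=k}PR$. The factors of $R_2$ belonging to different residue classes are coprime modulo $p$. So the sum of the residues in a class is $p$-integral, and so is the middle term.

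The first term has order at least $-1$. It is $p$-integral if $\deg PR<p-1$. If $p\le2m$, it is $p$-integral even for $\deg PR<2p-1$, because $p\mid c_1$ and $jB_{j-1}$ is $p$-integral for $j<2p-1$. Its Hankel matrix is therefore $p$-integral outside a square corner block of size at most $nB(q)+O(1)$.

For a given $u$, let $k_1,\dots,k_r$ be the poles occurring in $\cL_u$, so that $r=k_q(u/n)$. Put $T_i=(t-k_1)\dotsb(t-k_i)$. The functional $\cL_u$ kills the multiples of $T_r$, and every polynomial in $\Z[t]$ is congruent modulo $T_r$ to an integral combination of $T_0,\dots,T_{r-1}$. Moreover, $\ord\cL_u(T_iT_j)\ge E(u;p)-2+i+j$.

The matrix defining $\Delta$ thus has the form $X^{\mathsf T}AX$, with $X$ integral and $A$ block diagonal. We can give the rows of $A$ weights $\omega_i$ so that $\ord A_{ij}\ge(\omega_i+\omega_j)/2$. The weight is $0$ in the $p$-integral block, $-1$ in the corner block, and $E(u;p)-2+2i$, for $0\le i<r$, in the block of $\cL_u$. Every minor of $A$ has order at least $\sum\min\{\omega_i,0\}$, and by the Cauchy--Binet formula so does $\Delta$. The same argument applies to $pX^{\mathsf T}AX$, for which no corner block is needed. Consequently
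\begin{equation}\label{large}
\ord\Delta\ge-n\min\{S_2(q)+B(q),\,S_1(q)+h\}-O(1),
\end{equation}
and $\ord\Delta\ge0$ for $p>Cn$.

\smallskip
It remains to sum $\ord\Delta\cdot\log p$ over all primes. We use \eqref{small}--\eqref{variance} for $q\le q_0$, \eqref{medium} for $q_0<q\le q_1$, and \eqref{large} beyond. The prime number theorem and the formula $\sum_{p\le x}(\log p)/(p-1)=\log x-\gamma+o(1)$ give the result.
\end{proof}

\subsection{Size of the determinants}

Suppose that
\begin{equation}\label{sizes}
|c_1|,|c_2|\le H\qquad\text{and}\qquad|\delta|\le He^{-\lambda n}
\end{equation}
for a fixed $\lambda$. Put $W(z)=\int E(v)\log|z-v|\,\d v$. For a real signed measure $\nu$ of compact support, write $U^\nu(z)=\int\log|z-t|\,\d\nu(t)$ and $I(\nu)=\int U^\nu\d\nu$. We use only measures for which $U^\nu$ and $U^{|\nu|}$ are continuous. If such a measure has total mass zero, then $I(\nu)\le0$ \cite[Lemma~I.1.8]{ST}.

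\begin{proposition}\label{size}
Let $\nu$ have total mass $h$, and let $\ell$ satisfy
\begin{equation}\label{line}
2U^\nu(iy)+W(iy)-2\pi|y|\le\ell\qquad\text{for all }y\in\mathbb R .
\end{equation}
Put $\varphi(x)=2U^\nu(x)+W(x)-\lambda-\ell$ and
$$
\cC=h\ell-I(\nu)+\int_\alpha^\beta\varphi(x)_+\,\d x .
$$
Then $\log|\Delta|\le N\log H+Qn^2\log n+\cC n^2+o(n^2)$.
\end{proposition}

\begin{proof}
By \eqref{defL}, we have $\cL(PR)=\int P\,\d\omega$ for a complex measure $\omega$ carried by the line $\Re t=-\frac12$ and the poles of $R$. Heine's formula reads
$$
\Delta=\frac1{N!}\int\prod_{i<j}(t_i-t_j)^2\,\d\omega(t_1)\dotsb\d\omega(t_N).
$$
By \eqref{sizes} and Stirling's formula, the density of $|\omega|$ at $t=-\frac12+iny$, and its mass at a pole $k$, are at most
$$
Hn^{dn+O(1)}e^{n(W(iy)-2\pi|y|)}\qquad\text{and}\qquad Hn^{dn+O(1)}e^{n(W(k/n)-\lambda)}
$$
respectively.

Put $z_i=t_i/n$. Let $\mu$ be the sum of the uniform measures of mass $1/n$ on the circles $|z-z_i|=1/n$. Subharmonicity gives $n^2I(\mu)\ge\sum_{i\ne j}\log|z_i-z_j|-N\log n$. Combine this with $I(\mu-N\nu/(hn))\le0$ and the uniform continuity of $U^\nu$. We get
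$$
\sum_{i\ne j}\log|z_i-z_j|\le2n\sum_iU^\nu(z_i)-n^2I(\nu)+O\Bigl(\sum_i\log(2+|z_i|)\Bigr)+o(n^2).
$$
The variables are now separated. Apart from the factor $Hn^{dn}$, a variable on the line contributes at most $e^{n\ell+o(n)}$. This follows from \eqref{line}, whose left-hand side decreases linearly at infinity. A variable at the pole $k$ contributes at most $e^{n\ell+n\varphi(k/n)+o(n)}$.

The integrand vanishes if two variables occupy the same pole. The product of the factors $e^{n\varphi(k/n)}$ is therefore at most
$$
\exp\Bigl(n\sum_k\varphi(k/n)_+\Bigr)=\exp\Bigl(n^2\int_\alpha^\beta\varphi_+\,\d x+o(n^2)\Bigr).
$$
There are $e^{O(n\log n)}$ ways to distribute the variables among the line and the poles. The total power of $n$ is $N(N-1)+dnN=Qn^2+O(n)$.
\end{proof}

\subsection{Explicit trial measures}

Let $\rho$ be a step function supported on $[\alpha,\beta]$. Put $h_0=h-\int\rho$ and $\tilde E=E+2\rho$. Choose points $0=x_0<x_1<\dotsb$ and numbers $\sigma_j$ such that
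$$
\tilde E(v)+\tilde E(-v)=\sum_{x_j>v}\sigma_j\quad\text{for almost all }v>0,\qquad\sum_{j\ge0}\sigma_j=4 .
$$
For $b>0$, put $r(z)=\sqrt{z^2+b^2}$, with $r(z)\sim z$ at infinity, and $w=w(z)=b/(z+r(z))$. Write $r_j=r(x_j)$ and $w_j=w(x_j)$, with $r_0=b$. We require that
\begin{equation}\label{b}
\sum_j\sigma_j(r_j-x_j)=2h_0
\qquad\text{and}\qquad
\sum_j\sigma_j\arctan\frac\xi{r_j}\ge0\quad\text{for all }\xi>0 .
\end{equation}
Define
\begin{align*}
U(z)&=h_0\Bigl(\log\Bigl|\frac{z+r(z)}2\Bigr|-1\Bigr)\\
&\quad+\frac12\Re\sum_j\sigma_j\bigl((z-x_j)\log(1+ww_j)-(z+x_j)\log(1-ww_j)\bigr),\\
\ell&=2h_0\Bigl(\log\frac b2-1\Bigr)+\sum_j\sigma_jx_j\Bigl(\log\frac{x_j+r_j}2-1\Bigr).
\end{align*}

\begin{lemma}\label{trial}
The function $U$ is the potential of a signed measure $\nu^*$ of mass $h_0$ on $[-ib,ib]$. The measure $\nu=\nu^*+\rho(x)\,\d x$ satisfies \eqref{line}, with equality for $|y|\le b$. For this measure,
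\begin{gather*}
\varphi(x)=2U(x)+\int\tilde E(v)\log|x-v|\,\d v-\lambda-\ell,\\
\cC=\cF+\int_\alpha^\beta(\varphi_+-\rho\varphi)\,\d x,
\end{gather*}
where
\begin{equation}\label{F}
\begin{split}
\cF={}&\frac12\Bigl(h_0\ell-h_0^2+\sum_j\sigma_jx_j\bigl(U(x_j)-h_0\bigr)\Bigr)\\
&+\iint\rho(x)\bigl(\rho(v)+E(v)\bigr)\log|x-v|\,\d v\,\d x-\lambda\int\rho\,\d x .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The map $w$ sends the complement of $[-ib,ib]$ conformally onto the unit disc. The function
$$
\Gamma(z)=\frac12\sum_j\sigma_j\log\frac{1+ww_j}{1-ww_j}=\frac12\sum_j\sigma_j\log\frac{r(z)+r_j}{z+x_j}
$$
(the second form is for $\Re z>0$) is odd and holomorphic off the segment. It is asymptotic to $h_0/z$ by \eqref{b}. Its jump across the segment shows that it is the Cauchy transform of the measure $\nu^*$ with density
$$
\frac1{2\pi}\sum_j\sigma_j\operatorname{artanh}\frac{\sqrt{b^2-y^2}}{r_j}\qquad\text{at }iy .
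$$
This density has at worst a logarithmic singularity. Differentiation shows that $U$ is the real part of a primitive of $\Gamma$, and $U(z)-h_0\log|z|\to0$ at infinity. Hence $U=U^{\nu^*}$.

The left-hand side of \eqref{line} is $2U(iy)+\Omega(y)$, where
$$
\Omega(y)=\sum_j\sigma_j\int_0^{x_j}\log|iy-v|\,\d v-2\pi|y| .
$$
For $y>0$ we have $\Omega'(y)=-\sum_j\sigma_j\arg(x_j+iy)$. The derivative of $2U(iy)+\Omega(y)$ is therefore $0$ for $0<y<b$. For $y>b$ it equals $-\sum_j\sigma_j\arctan(\sqrt{y^2-b^2}/r_j)\le0$. The value at $y=0$ is $\ell$, since $x_j/(1-w_j^2)=(x_j+r_j)/2$. By evenness, this proves the assertions on \eqref{line}.

Consider the energy
\begin{equation}\label{energy}
\cF=I(\nu)+\int\bigl(W(iy)-2\pi|y|\bigr)\d\nu^*+\int(W-\lambda)\rho\,\d x .
\end{equation}
The equality in \eqref{line} gives $\cF=h\ell-I(\nu)+\int\rho\varphi\,\d x$, which is the formula for $\cC$. Next, \eqref{energy} is the sum of the second line of \eqref{F} and
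$$
I(\nu^*)+\int\Omega\,\d\nu^*=\frac12\Bigl(h_0\ell+\int\Omega\,\d\nu^*\Bigr).
$$
We have $\Omega(y)-y\Omega'(y)=\sum_j\sigma_jx_j(\log|iy-x_j|-1)$. Also, symmetrising the principal value gives
$$
\int y\Omega'(y)\,\d\nu^*(y)=-2\iint\frac{y}{y-y'}\,\d\nu^*(y')\,\d\nu^*(y)=-h_0^2 .
$$
These two identities yield \eqref{F}.
\end{proof}

The integrals of step functions above are elementary. Put
$$
\Lambda(x)=x\log|x|-x,\qquad\Phi(x)=\tfrac12x^2\bigl(\log|x|-\tfrac32\bigr).
$$
If $f$ and $f^*$ have jumps $\epsilon_i$ at $\xi_i$ and $\epsilon_j^*$ at $\xi_j^*$, then
\begin{gather*}
\int f(v)\log|x-v|\,\d v=\sum_i\epsilon_i\Lambda(x-\xi_i),\\
\iint f(x)f^*(v)\log|x-v|\,\d v\,\d x=-\sum_{i,j}\epsilon_i\epsilon^*_j\Phi(\xi_i-\xi^*_j).
\end{gather*}
For $x>0$ we also record that
\begin{equation}\label{concave}
2U'(x)=\sum_j\sigma_j\log\frac{r(x)+r_j}{x+x_j},\qquad
2U''(x)=-\frac{b^2}{r(x)}\sum_j\frac{\sigma_j}{xr_j+x_jr(x)} .
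\end{equation}

\section{Linear forms in $1$, $\zeta(2)$ and $\zeta(3)$}\label{spec}

The decimals in this section are rounded values of the closed formulas of \S\,\ref{HD}.

\begin{construction}\label{C1}
Take $h=7$ and
$$
I_1=[-\tfrac52,\tfrac52),\quad I_2=[-\tfrac32,\tfrac32),\quad I_3=[-\tfrac12,\tfrac12),\quad[\alpha,\beta)=[\tfrac72,\tfrac{19}2).
$$
Then $d=3$ and $Q=70$.

\smallskip
\emph{The constant $\cA$.} Let $q_0=4$ and $7\le M\le8$. The integral $\int_0^4V$ is the combination of $J(1,4),\dots,J(12,4)$ with coefficients
$$
-4,\ -1,\ 2,\ 3,\ 2,\ 2,\ 1,\ 1,\ 1,\ -1,\ -1,\ -1 .
$$
By \eqref{J} it equals $3.420$. The first two terms of $\cA$ thus add up to $-55.781$.

The distances between the jumps of $E$ are integers not exceeding $12$. So for $4\le q\le8$ the measure of each level set of $E_q$ is linear in $q$ between consecutive points of $\frac12\Z$. These measures, and the resulting values of $G_\theta$, are as follows.
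$$
\begin{array}{c|ccccccccc}
q&4&4.5&5&5.5&6&6.5&7&7.5&8\\\hline
E_q=-1&0&0&0&1&1&1&1&1.5&2\\
E_q=0&1&1.5&3&1.5&2&2.5&3&2.5&2\\
E_q=1&3&3&1&2&2&2&2&2.5&3\\
E_q=2&0&0&1&1&1&1&1&1&1\\\hline
G_4&18&16&13&&&&&&\\
G_3&&&14&12&11&10&9&&\\
G_2&&&&&&&9&8.5&8
\end{array}
$$
Hence $\int_4^MG$ is at least $38$, $42.375$, $46.5$ for $M=7$, $7.5$, $8$. For $q\ge7$ we have $S_2(q)=(9-q)_++(8-q)_+$, so that
$$
\int_M^\infty(S_2+B)\,\d q=\tfrac12(9-M)^2+\tfrac12(8-M)^2+\tfrac34(17-2M)^2 .
$$
We conclude that
\begin{equation}\label{A1}
\cA<-84.52,\quad\cA<-93.90,\quad\cA<-101.02\qquad\text{for }M=7,\ 7.5,\ 8 .
\end{equation}

\smallskip
\emph{Two trial measures.} Let $\nu_1$ be the measure of Lemma~\ref{trial} for $\rho=0$. Let $\nu_2$ be the one for
$$
\rho=\tfrac12\,\mathbf1_{[6,\,8.5)}+\mathbf1_{[8.5,\,9.5)} .
$$
Their data are
$$
\begin{array}{c|cccccccc}
x_j&0&0.5&1.5&2.5&3.5&6&8.5&9.5\\\hline
\nu_1:\ \sigma_j&-2&2&2&2&1&0&0&-1\\
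U(x_j)&&3.9342&6.2988&8.2774&9.9178&&&15.9621\\\hline
\nu_2:\ \sigma_j&-2&2&2&2&1&-1&-1&1\\
U(x_j)&&1.9964&3.8245&5.3168&6.5230&8.7348&10.2819&10.7879
\end{array}
$$
together with
\begin{alignat*}{4}
\nu_1&:&\quad h_0&=7,&\quad b&=4.99053,&\quad\ell&=-9.0651,\\
\nu_2&:&\quad h_0&=4.75,&\quad b&=3.98442,&\quad\ell&=-3.0382 .
\end{alignat*}
Formula \eqref{F} gives
\begin{equation}\label{F12}
\cF_1=-93.083,\qquad\cF_2=-23.528+36.058-\tfrac94\lambda=12.530-\tfrac94\lambda .
\end{equation}

In both cases $\sum_j\sigma_j\psi(x_j)\ge0$ for every positive decreasing function $\psi$ with $\psi(\frac32)\ge\frac12\psi(0)$. The function $\psi(v)=\arctan(\xi/r(v))$ has this property, since $\psi(v)\ge\psi(0)\,b/r(v)$. So does $\psi(v)=1/(xr(v)+vr(x))$ for $x\ge\frac72$, since
$$
\frac{\psi(0)}{\psi(3/2)}=\frac{r(3/2)}b+\frac32\sqrt{b^{-2}+x^{-2}}<2 .
$$
Thus the inequality in \eqref{b} holds, and $U$ is concave on $[\alpha,\beta]$ by \eqref{concave}. The function
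$$
X(x)=2U(x)+\sum_{v\in\{1/2,\,3/2,\,5/2\}}\bigl(\Lambda(x+v)-\Lambda(x-v)\bigr)-\Lambda(x-\tfrac72)
$$
is then concave on $[\alpha,\beta]$ as well.

Take $\lambda=57$ for $\nu_1$ and $\lambda=38.4$ for $\nu_2$. With the respective $X$ and $\ell$, we have
\begin{align*}
\varphi_1(x)&=X(x)+\Lambda(x-9.5)-57-\ell,\\
\varphi_2(x)&=X(x)+\Lambda(x-6)+\Lambda(x-8.5)-\Lambda(x-9.5)-38.4-\ell .
\end{align*}
We need the following values.
$$
\begin{array}{c|ccccc}
x&5&5.5&6&6.5&7\\\hline
\varphi_1&&&-6.643&&-3.274\\
\varphi_2&-1.963&-0.813&-0.649&-0.737&-0.363\\\hline\hline
x&7.5&8&8.5&9&9.5\\\hline
\varphi_1&&-1.027&-0.351&-0.059&-0.572\\
\varphi_2&0.042&0.340&0.116&0.142&1.538
\end{array}
$$

The function $\varphi_1$ is concave on $[\alpha,\beta]$, and $\varphi_1'(9)=0.082$. Its tangent at $9$ shows that $\varphi_1<0$ throughout. Therefore
\begin{equation}\label{C1bound}
\cC=\cF_1<-93.07\qquad\text{for }\lambda=57 .
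\end{equation}

For $\nu_2$, the integrand $\varphi_+-\rho\varphi$ equals $\varphi_+$ on $[3.5,6]$, $\frac12|\varphi|$ on $[6,8.5]$, and $(-\varphi)_+$ on $[8.5,9.5]$. On the first interval $\varphi_2$ is concave. By the table it is negative on $[3.5,5.5]$, and on $[5.5,6]$ it lies below the line through its values at $5$ and $5.5$. This interval contributes less than $0.03$.

On $[6,9.5]$, replace $\varphi_2$ by its piecewise linear interpolant with step $\frac12$. By the trapezoidal bound for convex functions, the interpolant contributes less than $0.47$. To bound the error, note that on a cell of length $\frac12$ a function with monotone derivative differs from its chord, in the $L^1$ norm, by at most $\frac1{32}$ times the variation of that derivative. For $\Lambda$ on a cell ending at $0$, the difference is exactly $\frac1{16}$. The values of $X'$ at $6$, $8.5$, $9.5$ are $2.10$, $0.54$, $0.13$. Treating the four nonconstant terms of $\varphi_2$ separately, we bound the error by
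$$
\frac12\Bigl(\frac2{16}+\frac{2\log5+\log3.5+1.6}{32}\Bigr)
+\Bigl(\frac2{16}+\frac{2\log2+\log1.4+0.45}{32}\Bigr)<0.36 .
$$
Since $\cF_2=-73.870$, we obtain
\begin{equation}\label{C2bound}
\cC<-73.86+0.03+0.47+0.36=-73\qquad\text{for }\lambda=38.4 .
\end{equation}

\smallskip
\emph{A mixture.} Let $\nu=\frac38\nu_1+\frac58\nu_2$, and form the same combination of the two values of $\ell$ and of $\lambda$. Then \eqref{line} holds, $\lambda=45.375$, and $\varphi=\frac38\varphi_1+\frac58\varphi_2$. As $I$ is quadratic,
$$
\cC\le-\tfrac38\cdot93.07-\tfrac58\cdot73+\tfrac{15}{64}\,I(\nu_2-\nu_1).
$$
The segment that carries $\nu_2^*$ lies inside the one on which $\nu_1$ gives equality in \eqref{line}. Expanding \eqref{energy} around $\nu_1$, with $\lambda=57$, therefore gives
$$
I(\nu_2-\nu_1)=\bigl(12.530-\tfrac94\cdot57\bigr)-\cF_1-\int\rho\varphi_1\,\d x .
$$
By concavity and the table, $\int\rho\varphi_1\,\d x>-4$. Hence $I(\nu_2-\nu_1)<-18.6$, and
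\begin{equation}\label{C3bound}
\cC<-84.88\qquad\text{for }\lambda=45.375 .
\end{equation}
\end{construction}

\begin{construction}\label{C2}
Take $h=6$, $I_1=I_2=I_3=[0,1)$ and $[\alpha,\beta)=[1,8)$. Then $d=-4$ and $Q=12$. Let $M\le q_0=\frac83$. We have
$$
\int_0^{q_0}V\,\d q=12J(1,q_0)+4J(7,q_0)-3J(8,q_0)=9.688 .
$$
The function $S_1(q)$ equals $18-3q$ on $[\frac83,\frac72]$, $3(q-1)$ on $[\frac72,4]$, and $3(7-q)$ on $[4,\frac92]$. For $q\ge\frac92$ we have $S_2(q)+B(q)\le4(7-q)_++(8-q)_+$. The last integral in $\cA$ is therefore at most $\frac{271}6$, and
\begin{equation}\label{A2}
\cA\le-4.843+2.422+(48-18M)+\tfrac{271}6+0.002<90.75-18M .
\end{equation}

Apply Lemma~\ref{trial} with $\rho=0$. Here $\sigma_j=1,4,-1$ at $x_j=0,1,8$. So the inequality in \eqref{b} holds, and $U$ is concave by \eqref{concave}. We find
$$
b=3.20131,\qquad\ell=-16.1815,\qquad U(1)=2.4956,\qquad U(8)=12.5660,
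$$
and $\cF=-99.817$. For $\lambda=42$, the function
$$
\varphi(x)=2U(x)+3\Lambda(x)-4\Lambda(x-1)+\Lambda(x-8)-42-\ell
$$
is concave on $[1,8]$, with $\varphi(7)=-0.375$ and $\varphi'(7)=0.322$. It is thus negative on $[1,8]$, and
\begin{equation}\label{C4bound}
\cC=\cF<-99.81\qquad\text{for }\lambda=42 .
\end{equation}
\end{construction}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Suppose that $|a_0+a_1\zeta(2)+a_2\zeta(3)|\le e^{-sm}$. If $a_1=a_2=0$, then $|a_0|\ge(D_m^2D_{2m})^{-1}=e^{-4m+o(m)}$, which is impossible because $s>4$. Otherwise, the integers $c_i=D_m^2D_{2m}a_i$ satisfy \eqref{div}. They also satisfy \eqref{sizes} with
$$
H=D_m^2D_{2m}e^{-\tau m}=e^{(4-\tau)Mn+o(n)},
$$
provided that $0<\lambda\le(s-\tau)M$. Proposition~\ref{nonzero} supplies a nonzero determinant, and Propositions~\ref{arith} and~\ref{size} bound it from both sides. The bounds are incompatible for large $m$ whenever
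\begin{equation}\label{crit}
\cC+\cA+h(4-\tau)M<0 .
\end{equation}

We use Construction~\ref{C1} for the three pairs and Construction~\ref{C2} for the remaining case, where we take $M=3/(2-2\tau)<\frac83$. The estimates \eqref{A1} and \eqref{C1bound}--\eqref{C4bound} give
$$
\begin{array}{cc|cc|ccc}
\tau&s&M&\lambda&\cC<&\cA<&h(4-\tau)M\\\hline
0.899&5.7&8&38.4&-73&-101.02&173.656\\
0.6&6.65&7.5&45.375&-84.88&-93.90&178.5\\
0.38&8.53&7&57&-93.07&-84.52&177.38\\
\le0.38&28-27\tau&\frac3{2-2\tau}&42&-99.81&90.75-18M&9+18M
\end{array}
$$
In each row $\lambda\le(s-\tau)M$, and the last three entries have a negative sum. So \eqref{crit} holds, and the theorem follows.
\end{proof}

\section{The diophantine exponent}\label{expo}

Dauguet and Zudilin \cite[\S4]{DZ} attach an exponent $s_\tau(\xi_1,\xi_2)$ to two real numbers. It is the infimum of the $s$ for which, given $\varepsilon>0$, all nonzero triples satisfying \eqref{lattice} and $|a_i|\le e^{-(\tau+\varepsilon)m}$ obey $|a_0+a_1\xi_1+a_2\xi_2|>e^{-sm}$ once $m$ is large. They show that it does not increase with $\tau$, that it carries information only for $\tau<1$, and that it is then at least $6-2\tau$. Theorem~\ref{main} bounds it over this whole range.

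\begin{theorem}\label{exponent}
We have
$$
s_\tau\bigl(\zeta(2),\zeta(3)\bigr)\le
\begin{cases}
5.7&\text{if }0.899\le\tau<1,\\
6.65&\text{if }0.6\le\tau<0.899,\\
8.53&\text{if }0.38\le\tau<0.6,\\
28-27\tau&\text{if }\tau<0.38 .
\end{cases}
$$
In particular, $4.2<s_{\tau_0}(\zeta(2),\zeta(3))\le5.7$.
\end{theorem}

The first case has a consequence for Fischler's restricted irrationality exponent \cite{Fi}. Put $\psi(q)=D_m^3$ with $m=\lfloor(\log q)/(4-\tau_0)\rfloor$. Then $\mu_\psi(\zeta(3))$ is the infimum of the $\mu$ such that $|\zeta(3)-p/q|>q^{-\mu}$ for all $p\in\Z$ and all large $q$ divisible by $\psi(q)$. The bound obtained in \cite{DZ} is $1.9235\dots$\,.

\begin{corollary}
We have $\mu_\psi(\zeta(3))<1.549$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $\tau=0.899$ to $(-p,0,q)/(D_m^2D_{2m})$. It gives $|q\zeta(3)-p|>e^{-1.7m+o(m)}$. Hence $\mu_\psi(\zeta(3))\le1+1.7/(4-\tau_0)$.
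\end{proof}

At the other end of the range, \eqref{lattice} holds for every integer triple. Take $\tau$ negative and large, and $m=\lceil(\log H)/|\tau|\rceil$. Theorem~\ref{main} then gives
$$
|a_0+a_1\zeta(2)+a_2\zeta(3)|>H^{-27-\varepsilon}
$$
for all nonzero integer triples with $|a_1|,|a_2|\le H$ and $H\ge H_0(\varepsilon)$. So the theorem contains the linear independence proved in \cite{Ta}. We have not tried to optimise this exponent.

One expects that $s_\tau(\zeta(2),\zeta(3))=6-2\tau$ for all $\tau<1$. We have neither proved nor disproved this. At $\tau=\tau_0$, Theorem~\ref{exponent} reduces the gap between the upper and lower bounds from $2.57$ to $1.5$.

\begin{thebibliography}{FLSZ26}

\bibitem[Ap\'e79]{Ap}
R.~Ap\'ery, Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$, \emph{Ast\'erisque} 61 (1979), 11--13.

\bibitem[Bro26]{Br}
F.~Brown, Mellin transforms, transfinite diameter and rational approximations of integrals, arXiv:2604.20741.

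\bibitem[DZ14]{DZ}
S.~Dauguet and W.~Zudilin, On simultaneous diophantine approximations to $\zeta(2)$ and $\zeta(3)$, \emph{J. Number Theory} 145 (2014), 362--387; arXiv:1401.5322.

\bibitem[Fau26]{Fa}
Fauzan, preprint on the irrationality of $\zeta(5)$, posted on 17 September 2026; see the accounts in \cite{Lai,FLSZ}.

\bibitem[Fis09]{Fi}
S.~Fischler, Restricted rational approximation and Ap\'ery-type constructions, \emph{Indag. Math.} 20 (2009), 201--215.

\bibitem[FLSZ26]{FLSZ}
S.~Fischler, L.~Lai, J.~Sprang and W.~Zudilin, Many more odd zeta values are irrational, arXiv:2611.16156.

\bibitem[Lai26]{Lai}
L.~Lai, The linear independence of $1$, $\zeta(3)$, and $\zeta(4)$, arXiv:2610.06838.

\bibitem[LBK+26]{LB}
E.~Leibtag, H.~Barkan, R.~Kalisch, S.~Weinbaum, M.~Shalyt and I.~Kaminer, New directions in irrationality, arXiv:2610.27799.

\bibitem[Rak96]{Ra}
E.~A. Rakhmanov, Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable, \emph{Sb. Math.} 187 (1996), 1213--1228.

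\bibitem[ST97]{ST}
E.~B. Saff and V.~Totik, \emph{Logarithmic potentials with external fields}, Springer, Berlin, 1997.

\bibitem[Tan26]{Ta}
Q.~Tang, Lean~4 proof of the linear independence of $1$, $\zeta(2)$ and $\zeta(3)$ (2026), as reported in \cite{Lai}.

\bibitem[Zud14]{Zu14}
W.~Zudilin, Two hypergeometric tales and a new irrationality measure of $\zeta(2)$, \emph{Ann. Math. Qu\'ebec} 38 (2014), 101--117.

\bibitem[Zud17]{Zu17}
W.~Zudilin, A determinantal approach to irrationality, \emph{Constr. Approx.} 45 (2017), 301--310.

\end{thebibliography}

\end{document}
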